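# Polynomial-time estimation and forecasting for VARMA models with time-dependent coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider vector autoregressive-moving average (VARMA) models whose coefficients and innovation covariance matrix are unknown linear combinations of $m$ given functions of time. These functions are bounded and otherwise arbitrary. It is shown that such a model can be learned from one series of length $n$ in polynomial time, assuming only stability, invertibility and fourth-order moments. The forecasts of a recursive procedure have a cumulative excess mean squared error of order $m^5\log^4n$. A variant attains $(n\log^5n\log 2m)^{1/2}$, which is minimax up to logarithms when $m\ge\sqrt n$ and covers unknown frequencies and break dates. No identifiability or positive real condition is needed. If the information exceeds a fixed power of $m\log n$, Newton's method started from the resulting estimator converges, with high probability, to the global quasi-maximum likelihood estimator, which is asymptotically normal. Finally, a polynomial-time guarantee of this kind for exponentially ill-conditioned models, or for the state space form, would solve the problem of learning parities with noise.

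Running title: Polynomial-time estimation of tdVARMA models

## 1 Introduction

Time-dependent VARMA (tdVARMA) models describe non-stationary series through coefficients that are deterministic functions of time. Expansions of these coefficients on known functions were used by Grenier (1983), and engineers study them as linear parameter-varying models (Tóth, 2010). Their large-sample theory is due to Francq & Gautier (2004) and Azrak & Mélard (2006) for scalar series, and to Alj, Ley & Mélard (2015) for vector series; see Alj, Azrak & Mélard (2025) for arrays.

Following Klimko & Nelson (1978), Alj, Ley & Mélard (2015) prove that *some* local maximizer of the Gaussian quasi-likelihood is consistent and asymptotically normal. Their theorem does not say how to find it. With a moving average part the log-likelihood is not concave, and a grid search takes a time exponential in the number $m$ of parameters.

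For constant coefficients there is a classical remedy. One first fits a long autoregression and then regresses on its residuals (Hannan & Rissanen, 1982). Long autoregressions also give the logarithmic regret bounds for forecasting of Tsiamis & Pappas (2020) and Ghai et al. (2020). With time-dependent coefficients this first step is no longer available. The autoregressive weight at lag $k$ is a polynomial of degree $k$ in the parameters, with coefficients that change with $t$. Linearizing it requires up to $\binom{m+k}{k}$ regressors, where $k$ is of order $\log n$.

Three other approaches should be mentioned.

- Local stationarity (Dahlhaus, 2000) and periodicity (Tiao & Grupe, 1980) bring the problem back to constant coefficients, by restricting the functions of time.
- Iterated regression on estimated residuals (Spliid, 1983) is easy to implement. However, the standard convergence theory for schemes of this type needs a positive real condition on the moving average part (Ljung, 1977), which is stronger than invertibility.
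- Realization methods have finite-sample guarantees when the time variation is driven by independent and identically distributed variables. The sample size in Sattar et al. (2025) is exponential in the memory length. The basis selection in Rácz et al. (2025) is exponential in the state dimension.

We know of no earlier procedure for arbitrary functions of time that has both polynomial running time and a guaranteed rate. We construct one here. It gives forecasts and estimates without any identifiability assumption (Theorem 3.1). In identifiable models it leads to the global quasi-maximum likelihood estimator, or QMLE (Theorem 3.2).

The idea is as follows. The covariance matrix of the series solves a linear equation whose coefficients have degree at most three in the parameters. One step of Richardson's iteration for the associated normal equation is a contraction, and it has degree at most five. We do not know this step, but a linear regression can do as well as it does. We therefore run a logarithmic number of regressions, each with regressors built from the output of the previous one. The degree never grows.

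The ingredients have precedents. Learning the steps of an iterative solver goes back at least to Gregor & LeCun (2010), and stacks of recursive learners appear in online boosting (Beygelzimer et al., 2015). The two regression rules used below are those of Vovk (2001) and Azoury & Warmuth (2001), and of Kivinen & Warmuth (1997). Delays are handled by interleaving, as in Weinberger & Ordentlich (2002). Wang (2026) obtains polynomial-time estimators for elliptic inverse problems by smoothing the solution and then fitting the equation. Our last step is similar, but no smoothing is possible here.

Section 2 presents the method for a general linear process. Section 3 applies it to tdVARMA models and states the main theorems. Section 4 contains two examples and Section 5 two lower bounds. The proofs are in Appendix A, and the assumptions are checked for the examples in Appendix B.

## 2 Covariance estimation for a general multivariate time series

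### 2.1 Some preliminaries

We observe $x_1,\dots,x_n\in\mathbb R^r$, with $n\ge3$, stacked in a vector $x$ with covariance matrix $\Gamma$. Let $F_t$ be the $\sigma$-field generated by $x_1,\dots,x_t$, trivial for $t\le0$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the spectral norm and $\|\cdot\|_F$ for the Frobenius norm. Matrices of order $nr$ are divided into $r\times r$ blocks. An entry of block $(t,s)$ has *date* $\max(t,s)$ and *lag* $t-s$.

Given pairs $(\phi_i,y_i)\in\mathbb R^D\times\mathbb R$, a recursive regression predicts $y_i$ by $\hat y_i=v_i^T\phi_i$. We use two rules.

**Rule R.** Take $v_i=\big(I+\sum_{j\le i}\phi_j\phi_j^T\big)^{-1}\sum_{j<i}y_j\phi_j$.

**Rule E.** Put $g_i=\sum_{j<i}(y_j-\hat y_j)\phi_j$ and $\beta=(n^{-1}\log n\log 2D)^{1/2}$, and take
$$v_{id}=\frac{2\sinh(\beta g_{id})}{\sum_{d'=1}^D\cosh(\beta g_{id'})},\qquad d=1,\dots,D.$$

### 2.2 General theory of layered regression

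Suppose that $x=L\epsilon$, with $L$ deterministic and block lower triangular. We assume the following for a known integer $K\ge2$.

**H2.1.** The $\epsilon_t$ are independent, with mean zero, covariance matrix $I_r$ and $E|\epsilon_t|^4\le K$.

**H2.2.** $\|L_{ts}\|\le Ke^{-(t-s)/K}$ and $K^{-1}I\preceq\Gamma\preceq KI$.

**H2.3.** Known affine maps $T_1,\dots,T_D$ act on matrices of order $nr$. An entry of $T_d(G)$ of date $t$ depends only on entries of $G$ of date at most $t+K$. If the entries of $G$ are bounded by $K$ in absolute value, those of $T_d(G)$ are bounded by $K^2$.

**H2.4.** For some unknown $v^0$ with $\|v^0\|_1\le2$, the map $T=\sum_dv^0_dT_d$ satisfies
$$\|T(G)-\Gamma\|_F\le(1-K^{-1})\|G-\Gamma\|_F\quad\text{for all }G.$$

Throughout, $C$ denotes a positive quantity, changing from line to line, that is bounded by an absolute power of $K$. Note that $r^2\le K$ by H2.1.

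Put $w=\lceil3K\log n\rceil$ and $\ell=(K+2)w$. The *band* consists of the entries whose lag is at most $w$ in absolute value. We divide it into *streams*. Two entries are in the same stream if they have the same lag, the same position inside their blocks, and dates congruent modulo $\ell$. Each stream is ordered by date.

Start from $G_0=0$. For $k=1,\dots,w$, form $G_k$ in two steps.

1. In each stream, run the chosen rule afresh. At a given entry, the response is that entry of $xx^T$, and the regressors are the corresponding entries of $T_1(G_{k-1}),\dots,T_D(G_{k-1})$.
2. Fill the band of $G_k$ with the predictions, truncated to $[-K,K]$. Set the other entries to zero.

The estimator is $\hat\Gamma=G_w$. It need not be symmetric.

**Theorem 2.1.** *Under H2.1–H2.4, each entry of $\hat\Gamma$ of date $t$ is $F_{t-2w-1}$-measurable, and*
$$E\|\hat\Gamma-\Gamma\|_F^2\le\begin{cases}CD\log^3n&\text{with Rule R},\\ C(n\log^3n\log2D)^{1/2}&\text{with Rule E}.\end{cases}$$

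The proof is in Appendix A.1.

## 3 VARMA models with time-dependent coefficients

### 3.1 tdVARMA models: definition and assumptions

The model is
$$x_t=\sum_{i=1}^pA_{ti}(\theta^0)x_{t-i}+e_t+\sum_{j=1}^qB_{tj}(\theta^0)e_{t-j},\qquad e_t=\Sigma_t(\theta^0)^{1/2}\epsilon_t,\tag{3.1}$$
with $x_t=e_t=0$ for $t<1$. The matrices $A_{ti}(\theta)$ and $B_{tj}(\theta)$, and the symmetric matrices $\Sigma_t(\theta)$, are known affine functions of $\theta\in\mathbb R^m$, $m\ge1$. They may depend on $t$ and $n$ in any way.

Let $\mathcal A(\theta)$ and $\mathcal B(\theta)$ be the block lower triangular matrices with diagonal blocks $I_r$ and with blocks $(t,t-i)$ equal to $-A_{ti}(\theta)$ and $B_{ti}(\theta)$, respectively. Let $\mathcal S(\theta)$ be block diagonal with blocks $\Sigma_t(\theta)$. We write
$$\mathcal A(\theta)=\mathcal A_0+\mathcal A[\theta],\qquad \mathcal A[h]=\sum_{j=1}^mh_j\mathcal A_j,$$
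and similarly for $\mathcal B$ and $\mathcal S$. An omitted argument means $\theta=\theta^0$. Thus (3.1) reads $\mathcal Ax=\mathcal Be$.

The pure autoregressive representation is given by $\Pi(\theta)=\mathcal B(\theta)^{-1}\mathcal A(\theta)$, and the residuals are $e(\theta)=\Pi(\theta)x$. Define the compact set
$$\Theta(\kappa)=\{\theta:\ \|\theta\|_1\le\kappa,\ \|\mathcal A(\theta)^{-1}\|\le\kappa,\ \|\mathcal B(\theta)^{-1}\|\le\kappa,\ \mathcal S(\theta)\succeq\kappa^{-1}I\}.$$
We assume the following for a known integer $\kappa\ge2$.

**H3.1.** $p,q\le\kappa$, and $\|\mathcal A_j\|,\|\mathcal B_j\|,\|\mathcal S_j\|\le\kappa$ for $0\le j\le m$.

**H3.2.** $\theta^0\in\Theta(\kappa)$.

**H3.3.** The $\epsilon_t$ are independent, with mean zero, covariance matrix $I_r$ and $E|\epsilon_t|^4\le\kappa$.

**Remark 3.1.** For constant coefficients, boundedness of $\|\mathcal A^{-1}\|$ and $\|\mathcal B^{-1}\|$ in $n$ is the usual condition on the roots. In general it places no condition on the roots at an individual date. The orders may be overstated and the functions of time may be linearly dependent. Both $m$ and $\kappa$ may grow with $n$.

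### 3.2 The covariance equation

Equation (3.1) gives $\mathcal A\Gamma\mathcal A^T=\mathcal B\mathcal S\mathcal B^T$. Hence $\Gamma$ is a fixed point of
$$T(G)=G-\kappa^{-12}\mathcal A^T\big(\mathcal AG\mathcal A^T-\mathcal B\mathcal S\mathcal B^T\big)\mathcal A.\tag{3.2}$$
This unknown map is a linear combination of the known maps
$$G\mapsto G,\qquad G\mapsto\mathcal A_i^T\mathcal A_jG\mathcal A_k^T\mathcal A_l,\qquad G\mapsto\mathcal A_i^T\mathcal B_j\mathcal S_u\mathcal B_k^T\mathcal A_l,\tag{3.3}$$
where all indices run from $0$ to $m$. There are $D=1+(m+1)^4+(m+1)^5$ of them.

**Lemma 3.1.** *Under H3.1–H3.3, Assumptions H2.1–H2.4 hold for the maps (3.3) with $K=\kappa^{16}$. Moreover, the blocks $(t,s)$ of $\mathcal B^{-1}$ and $\Pi$ have norm at most $Ke^{-(t-s)/K}$.*

From now on $K=\kappa^{16}$, so $C$ is bounded by an absolute power of $\kappa$.

### 3.3 Forecasts and preliminary estimators

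Compute $\hat\Gamma$ with the maps (3.3), and let $I_t=\{\max(1,t-w),\dots,t\}$. Let $\hat\Gamma_{[t]}$ be the symmetric part of the principal submatrix of $\hat\Gamma$ indexed by $I_t$. If its spectrum is not contained in $[1/(2K),2K]$, replace it by the identity. Solve the Yule–Walker equations
$$(-\hat\pi_t,\ I_r)\,\hat\Gamma_{[t]}=(0,\ \hat\Sigma_t)$$
for $\hat\pi_t$ and $\hat\Sigma_t$. The forecast $\hat x_t$ is $\hat\pi_t$ applied to $(x_s)_{s\in I_t,\,s<t}$. By Theorem 2.1, it uses only observations made before $t$.

Let $\hat\Pi$ have block row $t$ equal to $(-\hat\pi_t,I_r)$ on $I_t$ and zero elsewhere, and let $\hat{\mathcal S}=\operatorname{diag}(\hat\Sigma_t)$. Let $\tilde\theta$ minimize, to within an additive error $1$, the convex quadratic function
$$\|\mathcal A(\theta)-\mathcal B(\theta)\hat\Pi\|_F^2+\|\mathcal S(\theta)-\hat{\mathcal S}\|_F^2\quad\text{over }\|\theta\|_1\le\kappa.\tag{3.4}$$

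Parameter errors are measured by $|h|_V^2=h^TV_nh$, where $V_n$ is the Gaussian information matrix of the whole sample:
$$(V_n)_{ij}=\sum_{t=1}^n\Big\{E\Big(\frac{\partial e_t^T}{\partial\theta_i}\Sigma_t^{-1}\frac{\partial e_t}{\partial\theta_j}\Big)+\frac12\operatorname{tr}\Big(\Sigma_t^{-1}\frac{\partial\Sigma_t}{\partial\theta_i}\Sigma_t^{-1}\frac{\partial\Sigma_t}{\partial\theta_j}\Big)\Big\}_{\theta=\theta^0}.$$
This matrix may be singular.

**Theorem 3.1.** *Assume H3.1–H3.3. Put $\rho_n=m^5\log^4n$ for Rule R and $\rho_n=(n\log^5n\log2m)^{1/2}$ for Rule E. Then each of the four losses*
$$\sum_{t=1}^n|\hat x_t-E(x_t\mid F_{t-1})|^2,\qquad\|\hat\Gamma-\Gamma\|_F^2,\qquad\|\hat\Pi-\Pi\|_F^2+\|\hat{\mathcal S}-\mathcal S\|_F^2,\qquad|\tilde\theta-\theta^0|_V^2\tag{3.5}$$
*has expectation at most $C\rho_n$. The forecasts and $\hat\Gamma,\hat\Pi,\hat{\mathcal S}$ are computed in at most $Cnm^{10}\log^3n$ operations on real numbers. The cost of $\tilde\theta$ is polynomial in $n$, $m$ and $\kappa$.*

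The expectation of the first loss is the total excess mean squared error over a forecaster who knows $\theta^0$.

### 3.4 The global QMLE: computation and asymptotic results

The objective function is
$$Q_n(\theta)=\frac12\sum_{t=1}^n\big\{\log\det\Sigma_t(\theta)+e_t(\theta)^T\Sigma_t(\theta)^{-1}e_t(\theta)\big\}.$$
Let $\lambda_n$ be the smallest eigenvalue of $V_n$. Let $\theta^{(k)}$ be the iterates of Newton's method for $Q_n$, started at the estimator $\theta^{(0)}=\tilde\theta$ obtained with Rule R. Each iteration has polynomial cost.

**Theorem 3.2.** *There is an absolute constant $c$ with the following property. Assume H3.1–H3.3, let $0<\delta<1$, and suppose that*
$$\lambda_n\ge(\kappa m\delta^{-1}\log n)^c.\tag{3.6}$$
*Then, with probability at least $1-\delta$:*

- *$Q_n$ has a unique global minimizer $\hat\theta_n$ on $\Theta(2\kappa)$;*
- *the iterates are well defined, and $|\theta^{(k)}-\hat\theta_n|_V\le C2^{-k}\delta^{-1}m^{5/2}\log^2n$ for all $k$;*
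- *$|\hat\theta_n-\theta^0+V_n^{-1}\nabla Q_n(\theta^0)|_V\le\delta$.*

Let $W_n$ be the covariance matrix of $\nabla Q_n(\theta^0)$. It equals $V_n$ for Gaussian innovations.

**Corollary 3.1.** *Suppose that H3.1–H3.3 hold with $\kappa$ fixed, that $\lambda_n/(m\log n)^c\to\infty$, and that the $|\epsilon_t|^4$ are uniformly integrable. Then $|\hat\theta_n-\theta^0|_V^2=O_P(m)$. For any unit vectors $a_n$ such that $\sigma_n^2=a_n^TV_n^{-1/2}W_nV_n^{-1/2}a_n$ is bounded away from zero,*
$$\sigma_n^{-1}a_n^TV_n^{1/2}(\hat\theta_n-\theta^0)\xrightarrow{L}\mathcal N(0,1).$$

**Remark 3.2.** If $m$ is fixed and $V_n/n$ and $W_n/n$ have positive definite limits $V$ and $W$, this is the limit law $\mathcal N(0,V^{-1}WV^{-1})$ of Alj, Ley & Mélard (2015). For affine parametrizations it now applies to the global QMLE, which can be computed. Their theorem also allows nonlinear parametrizations, which Theorem 3.2 does not treat.

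**Remark 3.3.** We do not know whether $m^5$ in Theorem 3.1 can be reduced to $m$ in polynomial time. The powers of $\kappa$ and $\log n$ have not been optimized, and no claim is made about performance on short series.

## 4 Some examples

### 4.1 Example 1: unknown frequencies, trends and breaks

Suppose that every entry of $A_{ti}$, $B_{tj}$ and $\Sigma_t$ has the form
$$\sum_kc_k(t)\sin(\alpha_kt+\varphi_k),\qquad\sum_k\Big(|c_k(1)|+\sum_{t=2}^n|c_k(t)-c_k(t-1)|\Big)\le\kappa.\tag{4.1}$$
The amplitudes, frequencies and phases are unknown, and there may be infinitely many terms. This class contains almost periodic coefficients with summable Fourier coefficients, curves of bounded variation in $t/n$, breaks at unknown dates, and products of these.

**Corollary 4.1.** *Assume (4.1), H3.3, $p,q\le\kappa$, $\|\mathcal A^{-1}\|\le\kappa$, $\|\mathcal B^{-1}\|\le\kappa$ and $\mathcal S\succeq\kappa^{-1}I$. A procedure that uses only $n,r,p,q,\kappa$ and the observations, and runs in time polynomial in $n$ and $\kappa$, gives*
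$$\frac1n\sum_{t=1}^nE|\hat x_t-E(x_t\mid F_{t-1})|^2\le C\frac{\log^3n}{\sqrt n}.$$
*The second and third losses in (3.5), divided by $n$, obey the same bound in expectation.*

### 4.2 Example 2: a tdVARMA(1,1) model with irrational periods

We add a moving average part to the first example of Alj, Ley & Mélard (2015):
$$A_{t1}=\begin{pmatrix}\theta_1\sin at&\theta_5\\0&\theta_2\sin bt\end{pmatrix},\qquad B_{t1}=\begin{pmatrix}\theta_3\sin a't&0\\0&\theta_4\sin b't\end{pmatrix},\qquad\Sigma_t=I_2.$$
Here $a,b,a',b'$ are known, distinct, irrational multiples of $\pi$ in $(0,\pi)$.

That paper verifies its assumptions for integer periods and amplitudes below $1$. In Appendix B.2 we show that ours hold for all $|\theta_1|,\dots,|\theta_4|<2$, with $\kappa$ independent of $n$ and $\lambda_n$ of order $n$. Amplitudes above $1$ violate the usual root conditions at a positive fraction of the dates.

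## 5 Lower bounds

The first result concerns all procedures, whatever their cost.

**Theorem 5.1.** *There is an absolute constant $c_0>0$ with the following property. For $n\ge25$ and $m\ge1$, there is a family of scalar Gaussian tdAR(1) models satisfying H3.1–H3.3 with $\kappa=3$ on which the minimax risk for each loss in (3.5) is at least $c_0\min(m,\sqrt n)$. These models also satisfy (4.1).*

Thus Rule E is minimax up to logarithmic factors when $m\ge\sqrt n$, and so is Corollary 4.1.

The second result concerns computation. In the problem of *learning parities with noise*, a vector $s\in\{0,1\}^d$ must be recovered from independent pairs $(u,y)$. Here $u$ is uniform on $\{0,1\}^d$, and $y$ is $(-1)^{s^Tu}$ with its sign reversed independently with probability $1/4$. It is a standard conjecture that this cannot be done in time polynomial in $d$; see Blum et al. (2003).

**Theorem 5.2.** *Let $b,\nu>0$. Suppose that an algorithm runs in time polynomial in $n$, $m$ and $\log\kappa$. Suppose also that its expected first or second loss in (3.5) is $O((m\log\kappa)^bn^{1-\nu})$, uniformly over scalar tdARMA(1,1) models satisfying H3.1–H3.3 and $\|\Gamma\|,\|\Gamma^{-1}\|\le2$. Then parities with noise can be learned in polynomial time, in the same model of computation.*

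*The same conclusion follows from a polynomial-time algorithm with risk $O(m^bn^{1-\nu})$ for the scalar state space models*
$$x_t=\alpha_t\xi_t+\epsilon_t,\qquad\xi_t=\beta_t(\theta)\xi_{t-1}+\gamma_t\epsilon_{t-1}.$$
*Here $\alpha_t$ and $\gamma_t$ are known, $\beta_t$ is a known affine function of $\theta\in\{0,1\}^m$, all three are bounded by $1$, and $\beta_t=0$ at least once every $3m+1$ dates.*

Under the conjecture, the dependence on $\kappa$ in Theorem 3.1 cannot be made polylogarithmic. Also, the VARMA and state space forms, which are interchangeable for constant coefficients, differ in computational difficulty once the coefficients depend on time. The encoding of a parity in a hidden state is adapted from Kearns et al. (1994).

## Appendix A. Proof of theorems

### A.1 Proof of Theorem 2.1

#### A.1.1 Two deterministic inequalities

For one stream put $\mathrm{Reg}=\sum_i(\hat y_i-y_i)^2-\sum_i(\phi_i^Tv^0-y_i)^2$. The following bounds are known. We include the proofs because our responses are unbounded.

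For Rule R, let $M_i=I+\sum_{j\le i}\phi_j\phi_j^T$, $b_i=\sum_{j\le i}y_j\phi_j$ and $\gamma_i=\phi_i^TM_i^{-1}\phi_i\in[0,1)$. The Sherman–Morrison formula gives $M_{i-1}^{-1}-M_i^{-1}\succeq M_i^{-1}\phi_i\phi_i^TM_i^{-1}$. Hence
$$b_i^TM_i^{-1}b_i\le b_{i-1}^TM_{i-1}^{-1}b_{i-1}-\hat y_i^2+2y_i\hat y_i+y_i^2\gamma_i.$$
For a stream of length $N$, the minimum over $v$ of $|v|^2+\sum_i(\phi_i^Tv-y_i)^2$ is $\sum_iy_i^2-b_N^TM_N^{-1}b_N$. Summing the last display therefore gives the first inequality in
$$\mathrm{Reg}\le4+\sum_iy_i^2\gamma_i,\qquad\sum_i\gamma_i\le\log\det M_N\le D\log(1+nK^4).\tag{A.1}$$
The others follow from $1-\gamma_i=\det M_{i-1}/\det M_i$, Hadamard's inequality and H2.3.

For Rule E, let $a_i=(y_i-\hat y_i)\phi_i$ and $\Phi_i=\log\{D^{-1}\sum_d\cosh(\beta g_{id})\}$, so that $\Phi_1=0$. Hoeffding's lemma gives
$$\Phi_{i+1}-\Phi_i\le\tfrac12\beta v_i^Ta_i+\tfrac12\beta^2\|a_i\|_\infty^2.$$
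Also $\Phi_{N+1}\ge\frac12\beta g_{N+1}^Tv^0-\log2D$. By convexity $\mathrm{Reg}\le2\sum_i(v^0-v_i)^Ta_i$, and so
$$\mathrm{Reg}\le4\beta^{-1}\log2D+2\beta\sum_i\|a_i\|_\infty^2.\tag{A.2}$$

#### A.1.2 Measurability and dependence

A prediction of date $t$ uses responses of date at most $t-\ell$ and regressors of date at most $t$. By H2.3 and induction on $k$, the regressors and predictions of date $t$ in layer $k$ are $F_{t-\ell+(k-1)K}$-measurable. Since $k\le w$, they are $F_{t-2w-1}$-measurable.

Write $x_t=x_t'+x_t''$, where $x_t'=\sum_{t-w\le s\le t}L_{ts}\epsilon_s$. By H2.1 and H2.2,
$$(E|x_t'|^4)^{1/4}\le C,\qquad(E|x_t''|^4)^{1/4}\le Cn^{-3}.\tag{A.3}$$
A response of date $t$ in the band can thus be written $y=y'+y''$, where $y'$ is the corresponding entry of $x'x'^T$. The variable $y'$ is independent of $F_{t-2w-1}$, and $Ey'^2\le C$, $Ey''^2\le Cn^{-6}$.

Consequently $\mu=E(y\mid F_{t-2w-1})$ differs from the corresponding entry of $\Gamma$ by at most $Cn^{-3}$ in $L^2$. In (A.1), $\gamma_i$ is measurable with respect to this same $\sigma$-field, so $Ey_i^2\gamma_i\le CE\gamma_i+Cn^{-6}$. In (A.2), $|\hat y_i|\le2K^2$, so $E\|a_i\|_\infty^2\le C$.

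There are at most $C\log^2n$ streams and $Cn\log n$ entries in the band. The expected sum of $\mathrm{Reg}$ over the streams of one layer is therefore at most $\mathcal R$, where $\mathcal R=CD\log^3n$ for Rule R and $\mathcal R=C(n\log^3n\log2D)^{1/2}$ for Rule E.

#### A.1.3 The contraction

Fix a layer $k$. Its untruncated predictions are square integrable: under Rule R they are combinations of earlier responses with weights $\phi_i^TM_i^{-1}\phi_j\in[-1,1]$. Both $\hat y$ and $\phi^Tv^0$ are measurable with respect to the $\sigma$-field defining $\mu$. Hence $E\{(\hat y-\phi^Tv^0)(y-\mu)\}=0$, and summing over the band gives
$$E\sum(\hat y-\mu)^2\le E\sum(\phi^Tv^0-\mu)^2+\mathcal R.$$

Now $\phi^Tv^0$ is the corresponding entry of $T(G_{k-1})$. Truncation to $[-K,K]$ cannot increase the distance to an entry of $\Gamma$. By H2.2, the part of $\Gamma$ outside the band has Frobenius norm at most $C$. Put $\Delta_k=(E\|G_k-\Gamma\|_F^2)^{1/2}$. Minkowski's inequality and H2.4 yield
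$$\Delta_k\le(1-K^{-1})\Delta_{k-1}+\mathcal R^{1/2}+C.$$
Since $\Delta_0\le C\sqrt n$ and $(1-K^{-1})^w\le n^{-3}$, we obtain $\Delta_w^2\le C\mathcal R$. ∎

### A.2 Proof of Lemma 3.1

The norms of $\mathcal A$, $\mathcal B$ and $\mathcal S$ are at most $\kappa(1+\kappa)\le\kappa^3$. With $L=\mathcal A^{-1}\mathcal B\mathcal S^{1/2}$, this gives $\|\Gamma\|\le\kappa^{11}$ and $\|\Gamma^{-1}\|\le\kappa^9$.

For the decay we use the conjugation argument of Combes & Thomas (1973). Let $\Lambda=\operatorname{diag}(e^{t/K}I_r)$. Summing over the $p$ block subdiagonals,
$$\|\Lambda\mathcal A\Lambda^{-1}-\mathcal A\|\le p\kappa^3(e^{p/K}-1)\le(2\kappa)^{-1}.$$
Hence $\|\Lambda\mathcal A^{-1}\Lambda^{-1}\|\le2\kappa$, and the same holds for $\mathcal B$. The conjugates of $L$, $\Pi$ and $\mathcal B^{-1}$ therefore have norm at most $K$. Reading off their blocks gives H2.2 and the last assertion of the lemma.

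The matrix $\mathcal A_i^T\mathcal A_j$ has block bandwidth $p$. Its absolute row and column sums are at most $r(2p+1)\kappa^2\le\kappa^6$. The constant maps in (3.3) have entries bounded by $\kappa^5$. This gives H2.3.

Expanding (3.2) on the maps (3.3) gives
$$\|v^0\|_1\le1+\kappa^{-12}\{(1+\kappa)^4+(1+\kappa)^5\}\le2.$$
Moreover,
$$T(G)-\Gamma=(G-\Gamma)-\kappa^{-12}\mathcal A^T\mathcal A(G-\Gamma)\mathcal A^T\mathcal A.$$
The map $X\mapsto\mathcal A^T\mathcal AX\mathcal A^T\mathcal A$ is self-adjoint for the Frobenius inner product, with spectrum in $[\kappa^{-4},\kappa^{12}]$. This proves H2.4. ∎

### A.3 Further preliminaries

For $\theta=\theta^0+h$, put $R[h]=\mathcal A[h]-\mathcal B[h]\Pi$. This matrix is linear in $h$ and strictly block lower triangular. We have the exact identities
$$\mathcal A(\theta)-\mathcal B(\theta)\Pi=R[h],\qquad\Pi(\theta)-\Pi=\mathcal B(\theta)^{-1}R[h].\tag{A.4}$$
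Let $U[h]=\mathcal S^{-1/2}\mathcal B^{-1}R[h]L$ and $X[h]=\mathcal S^{-1/2}\mathcal S[h]\mathcal S^{-1/2}$. Then $|h|_V^2=\|U[h]\|_F^2+\frac12\|X[h]\|_F^2$, and so
$$C^{-1}|h|_V^2\le\|R[h]\|_F^2+\|\mathcal S[h]\|_F^2\le C|h|_V^2.\tag{A.5}$$
The spectral norms of $R[h]$, $\mathcal S[h]$, $U[h]$ and $X[h]$ are at most $C\|h\|_1$.

Finally, for a deterministic matrix $H$,
$$E|\epsilon^TH\epsilon-\operatorname{tr}H|^2\le C\|H\|_F^2.\tag{A.6}$$
Indeed, the variables $\epsilon_t^TH_{tt}\epsilon_t$ and $\epsilon_t^T(H_{ts}+H_{st}^T)\epsilon_s$, $s<t$, are pairwise uncorrelated. Since $\|L\|\le C$, the same bound holds for the variance of $x^THx$.

### A.4 Proof of Theorem 3.1

The bound for $\hat\Gamma$ follows from Theorem 2.1 and Lemma 3.1, with one factor $\log n$ to spare.

**Autoregressive weights.** Let $\Gamma_{[t]}$ be the principal submatrix of $\Gamma$ on $I_t$, and let $\eta_t$ be the Frobenius norm of the corresponding submatrix of $\hat\Gamma-\Gamma$. Each entry belongs to at most $w+1$ of these submatrices, so $\sum_tE\eta_t^2\le C\rho_n$. Replacement by the identity occurs only if $\eta_t\ge1/(2K)$. Hence $\|\hat\Gamma_{[t]}-\Gamma_{[t]}\|\le C\eta_t$ in all cases.

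Let $P_t$ and $\hat P_t$ be the restrictions to $I_t$ of block row $t$ of $\Pi$ and $\hat\Pi$. Both have Frobenius norm at most $C$. By Lemma 3.1, the rest of that row of $\Pi$ has norm at most $Cn^{-3}$. The matrix $\Pi\Gamma=\mathcal S(\Pi^{-1})^T$ is block upper triangular with diagonal blocks $\Sigma_t$. Therefore
$$(\hat P_t-P_t)\hat\Gamma_{[t]}=(0,\ \hat\Sigma_t-\Sigma_t)+E_t,\qquad\|E_t\|_F\le C(\eta_t+n^{-3}).$$
The last block of $\hat P_t-P_t$ is zero, and every principal submatrix of $\hat\Gamma_{[t]}$ has an inverse of norm at most $2K$. The columns of date less than $t$ thus bound $\hat P_t-P_t$. The last block column then bounds $\hat\Sigma_t-\Sigma_t$. We obtain
$$\|\hat P_t-P_t\|_F+\|\hat\Sigma_t-\Sigma_t\|_F\le C(\eta_t+n^{-3}).$$
Squaring and summing bounds the third loss.

**Forecasts.** By (A.3), $\hat x_t-E(x_t\mid F_{t-1})$ equals $(P_t-\hat P_t)(x_s')_{s\in I_t}$ plus a term of mean square at most $Cn^{-5}$. The vector $(x_s')_{s\in I_t}$ is independent of $F_{t-2w-1}$, hence of $\hat P_t$. It is centered, and its covariance matrix has norm at most $C$. Thus
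$$E|\hat x_t-E(x_t\mid F_{t-1})|^2\le CE\|\hat P_t-P_t\|_F^2+Cn^{-5},$$
which bounds the first loss.

**Parameters.** By (A.4), uniformly on $\|\theta\|_1\le\kappa$, the square root of (3.4) differs from $(\|R[h]\|_F^2+\|\mathcal S[h]\|_F^2)^{1/2}$ by at most $C(\|\hat\Pi-\Pi\|_F+\|\hat{\mathcal S}-\mathcal S\|_F)$. Comparing $\tilde\theta$ with $\theta^0$ and using (A.5) bounds the fourth loss.

**Cost.** The layers make at most $Cn\log^2n$ predictions in all. Each needs $CD$ operations for the regressors and $CD^2$ for a rank-one update. Each Yule–Walker system costs $C\log^3n$, including the test of its spectrum by Gaussian elimination. Minimizing a convex quadratic function over an $\ell_1$ ball to the stated accuracy has polynomial cost. ∎

### A.5 Proof of Theorem 3.2

Put $h=\theta-\theta^0$, $z=V_n^{1/2}h$ and $f(z)=Q_n(\theta)-Q_n(\theta^0)$. Then
$$|z|=|h|_V,\qquad\|h\|_1\le(m/\lambda_n)^{1/2}|z|.\tag{A.7}$$
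Write $R[h]=\sum_jz_jR_j$ and $\mathcal S[h]=\sum_jz_jS_j$. By (A.5) and (A.7), we have $\|R_j\|_F,\|S_j\|_F\le C$ and $\|R_j\|^2\le Cm/\lambda_n$.

We shall discard six events, each of probability at most $\delta/6$. Every lower bound required of $\lambda_n$ below follows from (3.6) if $c$ is large enough.

#### A.5.1 Localization of the global minimizers

For $\theta\in\Theta(2\kappa)$ let $d_t=e_t(\theta)-e_t$, which is $F_{t-1}$-measurable. Expanding $Q_n$ gives
$$2f=\sum_t\Big\{\log\frac{\det\Sigma_t(\theta)}{\det\Sigma_t}+\operatorname{tr}\big(\Sigma_t(\theta)^{-1}\Sigma_t\big)-r\Big\}+\sum_td_t^T\Sigma_t(\theta)^{-1}d_t+\sum_t\zeta_t,\tag{A.8}$$
where the
$$\zeta_t=2d_t^T\Sigma_t(\theta)^{-1}e_t+\operatorname{tr}\big\{(\Sigma_t(\theta)^{-1}-\Sigma_t^{-1})(e_te_t^T-\Sigma_t)\big\}$$
are martingale differences.

We have $\log u+u^{-1}-1\ge(u-1)^2/C$ on the range of the eigenvalues of $\Sigma_t^{-1}\Sigma_t(\theta)$. By (A.4), the first two sums in (A.8) are therefore at least $\psi(z)/C$, where
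$$\psi(z)=\|\mathcal S[h]\|_F^2+|R[h]x|^2.$$
This is a quadratic form in $z$, and $E\psi(z)\ge|z|^2/C$ by (A.5). Its random coefficients $x^TR_i^TR_jx$ have variance at most $Cm/\lambda_n$ by (A.6). Outside a first event, of probability at most $Cm^3/\lambda_n$, we thus have $\psi(z)\ge|z|^2/C$ for all $z$.

For the third sum, apply the decay bound of Lemma 3.1, with $2\kappa$ in place of $\kappa$, to $\mathcal B(\theta)^{-1}$. With (A.4) this gives $|d_t|\le|z|u_t$, where
$$u_t=C\sum_{s\le t}e^{-(t-s)/C}\Big(\sum_j|(R_jx)_s|^2\Big)^{1/2}.$$
The variable $u_t$ is $F_{t-1}$-measurable and does not depend on $\theta$, and $\sum_tEu_t^2\le Cm$. Similarly $\|\Sigma_t(\theta)-\Sigma_t\|_F\le|z|s_t$, where $s_t^2=\sum_j\|(S_j)_{tt}\|_F^2$ and $\sum_ts_t^2\le Cm$. Hence
$$\sum_t\{\zeta_t^2+E(\zeta_t^2\mid F_{t-1})\}\le|z|^2Z,\qquad Z=C\sum_t\{u_t^2(1+|\epsilon_t|^2)+s_t^2(1+|\epsilon_t|^4)\},$$
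with $EZ\le Cm$. Outside a second and a third event, $Z\le Cm/\delta$ and $|x|^2\le Cn/\delta$.

We use Theorem 2.1 of Bercu & Touati (2008). For square integrable martingale differences $\zeta_t$ and $a,b>0$, it states that
$$P\Big(\Big|\sum_t\zeta_t\Big|\ge a,\ \sum_t\{\zeta_t^2+E(\zeta_t^2\mid F_{t-1})\}\le b\Big)\le2e^{-a^2/(2b)}.$$
Choose a subset of $\Theta(2\kappa)$ that is a $(\delta/n)$-net for $\|\cdot\|_1$ and has at most $(1+4\kappa n/\delta)^m$ points. By the union bound, outside a fourth event,
$$\Big|\sum_t\zeta_t\Big|\le C|z|\,m\{\delta^{-1}\log(n/\delta)\}^{1/2}$$
at every point of the net. At these points,
$$f(z)\ge|z|^2/C-Cm^2\delta^{-1}\log(n/\delta).\tag{A.9}$$

By the resolvent identity, $Q_n$ is Lipschitz on $\Theta(2\kappa)$ for $\|\cdot\|_1$, with constant $C(n+|x|^2)\le Cn/\delta$. The function $|z|^2$ has Lipschitz constant at most $Cn$ there. So (A.9) extends to all of $\Theta(2\kappa)$.

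Put $\tau=C\delta^{-1}m^{5/2}\log^2n\ge1$, with $C$ large enough. Then $f(z)>0=f(0)$ whenever $|z|\ge\tau$. By compactness, global minimizers exist, and they all satisfy $|z|<\tau$. By Theorem 3.1 and Markov's inequality, outside a fifth event the starting point also satisfies $|z^{(0)}|\le\tau$.

#### A.5.2 The Hessian near the true value

Let $\varrho=\lambda_n^{1/2}/(2\kappa^2m)$, and consider complex $z$ with $\max_j|z_j|\le\varrho$. By (A.7), $\|h\|_1\le1/(2\kappa^2)$. The matrices $\mathcal A(\theta)$, $\mathcal B(\theta)$ and $\mathcal S(\theta)$ then have inverses of norm at most $2\kappa$, and $X=X[h]$ has norm at most $1/2$. The real points of this polydisc lie in $\Theta(2\kappa)$. The function $f$ extends analytically to a neighbourhood of it, the difference of log-determinants being $\operatorname{tr}\log(I+X)$.

With $\Delta=\Pi(\theta)-\Pi$, the expansion (A.8) gives
$$2Ef(z)=\operatorname{tr}\{\log(I+X)+(I+X)^{-1}-I\}+\operatorname{tr}\{\mathcal S(\theta)^{-1}\Delta\Gamma\Delta^T\}.$$
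By (A.4) and (A.5), $|Ef(z)|\le C|z|^2$. The Taylor series of $Ef$ begins with $z^Tz/2$. Also
$$\|\Pi(\theta)^T\mathcal S(\theta)^{-1}\Pi(\theta)-\Gamma^{-1}\|_F\le C|z|,$$
so (A.6) gives $E|f(z)-Ef(z)|\le C|z|$.

Write $f(z)=\sum_\alpha f_\alpha z^\alpha$. Cauchy's formula yields
$$E|f_\alpha-Ef_\alpha|\le Cm^{1/2}\varrho^{1-|\alpha|},\qquad|Ef_\alpha|\le Cm\varrho^{2-|\alpha|}.$$
There are at most $m^k$ monomials of degree $k$. On $|z|\le4\tau$, the Hessian of each has norm at most $k^2(4\tau)^{k-2}$. If $\varrho\ge8m\tau$, it follows that
$$E\sup_{|z|\le4\tau}\|\nabla^2f(z)-I\|\le\frac{Cm^{5/2}}{\varrho}+Cm^3\sum_{k\ge3}k^2\Big(\frac{4m\tau}{\varrho}\Big)^{k-2}\le\frac{Cm^4\tau}{\varrho}.$$
By (3.6), $\varrho\ge Cm^4\tau^2\delta^{-2}$. Thus, outside a sixth event,
$$\sup_{|z|\le4\tau}\|\nabla^2f(z)-I\|\le\varepsilon:=\frac{\delta}{5\tau}\le\frac15.\tag{A.10}$$

#### A.5.3 Conclusion

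By (A.10), $f$ is strictly convex on the ball $|z|\le4\tau$. The global minimizer $\hat z$ is therefore unique, and $\nabla f(\hat z)=0$.

Suppose that $|z^{(k)}-\hat z|\le2\tau$, which is true for $k=0$. Let $\bar H$ be the average of the Hessian over the segment from $\hat z$ to $z^{(k)}$. Newton's method is invariant under affine changes of coordinates, so
$$z^{(k+1)}-\hat z=\nabla^2f(z^{(k)})^{-1}\{\nabla^2f(z^{(k)})-\bar H\}(z^{(k)}-\hat z).$$
The matrix on the right has norm at most $2\varepsilon/(1-\varepsilon)\le1/2$. By induction, $|z^{(k)}-\hat z|\le2^{1-k}\tau$.

Finally, integrating (A.10) from $0$ to $\hat z$ gives $|\hat z+\nabla f(0)|\le\varepsilon\tau\le\delta$. This is the last assertion. ∎

### A.6 Proof of Corollary 3.1

Apply Theorem 3.2 with $\delta=\delta_n\to0$. Then $\hat z=-\nabla f(0)+o_P(1)$ in Euclidean norm.

For a unit vector $a$, take $h=V_n^{-1/2}a$, $U=U[h]$, $X=X[h]$ and $b=U\epsilon$. The vector $b_t$ is $F_{t-1}$-measurable, and
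$$a^T\nabla f(0)=\sum_t\big\{b_t^T\epsilon_t-\tfrac12(\epsilon_t^TX_{tt}\epsilon_t-\operatorname{tr}X_{tt})\big\}.$$
Here $\|U\|_F^2+\frac12\|X\|_F^2=1$, so (A.6) gives $E|\nabla f(0)|^2\le Cm$. This proves the first assertion.

By (A.7), $\|U\|$ and $\|X\|$ tend to zero. The sum of the conditional variances of the martingale above is $|U\epsilon|^2-\mu^TU\epsilon$ plus a constant, where $\mu_t=E(\epsilon_t\,\epsilon_t^TX_{tt}\epsilon_t)$ and $|\mu|\le C$. For $a=a_n$ this sum has mean $\sigma_n^2$. By (A.6), its variance is at most $C\|U\|^2\to0$.

Let $U_t$ be block row $t$ of $U$. Again by (A.6),
$$\sum_tE|b_t^T\epsilon_t|^4\le C\sum_t\|U_t\|_F^4\le C\|U\|^2\to0.$$
The quadratic terms are bounded by $\|X_{tt}\|(|\epsilon_t|^2+r)$. They satisfy Lindeberg's condition by uniform integrability, because $\sum_t\|X_{tt}\|^2\le2$ and $\max_t\|X_{tt}\|\to0$.

After division by $\sigma_n$, the conditional variances sum to $1+o_P(1)$ and Lindeberg's condition holds. These are the hypotheses of the martingale central limit theorem (Hall & Heyde, 1980, Corollary 3.1). ∎

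### A.7 Proof of Theorem 5.1

Adding parameters that do not enter the model, we may assume $m\le\sqrt n$. Let $N=\lfloor n/2\rfloor$, so that $m<N/2$. Consider $x_t=a_tx_{t-1}+\epsilon_t$, with $a_t=0$ for odd $t$ and
$$a_{2i}=\sum_{j=1}^m\theta_j\cos(2\pi ji/N),\qquad\theta_j=\pm\frac1{4\sqrt n}.$$
Then $|a_t|\le\|\theta\|_1\le1/4$, and H3.1–H3.3 hold with $\kappa=3$. Condition (4.1) holds because the indicator of the even dates is $(1+\cos\pi t)/2$.

Each expected loss in (3.5) is at least $E\sum_i(\hat a_{2i}-a_{2i})^2$ for some estimator $\hat a$. For the last three losses, use
$$\Gamma_{2i,2i-1}=-\Pi_{2i,2i-1}=a_{2i},\qquad|\tilde\theta-\theta|_V^2=\sum_i\{a_{2i}(\tilde\theta)-a_{2i}(\theta)\}^2.$$
For the first loss and even $t$, put $\hat a_t=E(\hat x_tx_{t-1}\mid F_{t-2})$. This is a statistic, because $x_{t-1}$ is standard normal and independent of $F_{t-2}$ for every $\theta$. The Cauchy–Schwarz inequality gives $E(\hat x_t-a_tx_{t-1})^2\ge E(\hat a_t-a_t)^2$.

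We finish with Assouad's argument. Project $\hat a$ on the cosines, which are orthogonal with squared norm $N/2$. Each wrong sign of a $\theta_j$ costs at least $N/(32n)$. Two parameters differing in one sign give laws at Kullback–Leibler divergence $N/(16n)\le1/32$, hence at total variation distance at most $1/8$. Under the uniform prior, each sign is thus wrong with probability at least $7/16$. The Bayes risk is at least a constant times $m$. ∎

### A.8 Proof of Theorem 5.2

**The model.** Take $N$ pairs $(u,y)$ from the parity problem. To each pair assign a block of $3d+1$ consecutive dates, numbered $j=0,\dots,3d$. Within a block, let $\epsilon_0$ be a random sign, and let the other $\epsilon_j$ have the Laplace density $2^{-1/2}e^{-\sqrt2|v|}$. Put
$$x_0=\epsilon_0,\qquad x_1=\epsilon_1+2^{-3d-2}\epsilon_0,\qquad x_j=a_jx_{j-1}+\epsilon_j-a_j\epsilon_{j-1}\quad(j\ge2).$$
Here $a_j=2(1-2s_{j-1}u_{j-1})$ for $2\le j\le d+1$, and $a_j=2$ afterwards. Given the vectors $u$, this is a tdARMA(1,1) model, affine in $\theta=s$, with $m=d$. It satisfies H3.1–H3.3 with $\kappa=2^{3d+1}$.

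For $j\ge1$ we have $x_j=\epsilon_j+c_j\epsilon_0$ with $|c_j|=2^{j-3d-3}$. For $j>d$, the sign of $c_j$ is $\chi=(-1)^{s^Tu}$. Since $\sum_j|c_j|<1/4$, both $\|\Gamma\|$ and $\|\Gamma^{-1}\|$ are at most $(5/4)^2<2$.

**Simulation.** Let $p_\chi$ be the law of a block when $c_1,\dots,c_d$ are replaced by zero. It depends only on $\chi$, and it is within $2^{-2d}$ of the true law in total variation. The likelihood ratios between $p_+$ and $p_-$ are at most $e^{\sqrt2/2}<3$. Hence $(3p_y-p_{-y})/2$ is a probability law. One can sample it by drawing from $p_y$ and accepting with probability $1-p_{-y}/(3p_y)$.

Draw each block from this law, using its noisy label $y$. Averaging over the noise in $y$ gives
$$\frac34\cdot\frac{3p_\chi-p_{-\chi}}2+\frac14\cdot\frac{3p_{-\chi}-p_\chi}2=p_\chi.$$
Without knowing $s$, we have thus simulated the series up to a total variation error $N2^{-2d}$.

**Decoding.** In each block, $E(x_{3d}x_0)=\chi/8$, and the optimal forecast of $x_{3d}$ is $\chi x_0/8$. Estimate $\chi$ by the sign of the estimated covariance, or of $\hat x_{3d}x_0$. Each error contributes at least $1/64$ to the loss.

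We have $n=N(3d+1)$ and $\log\kappa=O(d)$. If $N$ is a large enough fixed power of $d$, the expected fraction of errors under the model is $o(1/d)$. This remains true for the simulated series.

Select $2d$ blocks at random. With probability $1-o(1)$, all their estimated parities are correct and their vectors $u$ span $\mathbb F_2^d$. Gaussian elimination then recovers $s$.

**The state space form.** In each block take $\xi_0=0$, $\xi_1=\epsilon_0$ and $\xi_j=(a_j/2)\xi_{j-1}$ for $j\ge2$. Take $\alpha_j=0$ for $j\le d$ and $\alpha_j=2^{j-3d-3}$ for $j>d$. This model has the required form, and its blocks have exactly the law $p_\chi$. The same reduction applies. ∎

## Appendix B. Assumptions checking

### B.1 Example 1

We first represent an arbitrary frequency exactly on a finite grid. Identify $\mathbb Z/2n\mathbb Z$ with the integers in $(-n,n]$. On this set define $u(t)=e^{i\alpha t}$ and $u'(t)=e^{i\alpha t}1\{0\le t<n\}$.

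For $1\le t\le n$, the circular convolution satisfies $(u*u')(t)=ne^{i\alpha t}$. By Parseval's identity and the Cauchy–Schwarz inequality, the Fourier coefficients of $u*u'$ have absolute sum at most $|u||u'|=\sqrt2\,n$. On $\{1,\dots,n\}$, every function $\sin(\alpha t+\varphi)$ is therefore a real combination of the functions $\cos(\pi jt/n)$ and $\sin(\pi jt/n)$, $0\le j<2n$, with coefficients of absolute sum at most $2$.

Each $c_k(t)$ is a combination of the steps $1\{t\ge s\}$, with coefficients $c_k(1)$ and the increments of $c_k$. Use as functions of time the $4n^2$ products of a step with a grid sine or cosine. Place each of them in each entry of the $A_{ti}$ and $B_{tj}$, and in each symmetric pair of entries of $\Sigma_t$. Then
$$m\le4n^2r^2(p+q+1),\qquad\|\theta^0\|_1\le2\kappa r^2(p+q+1)\le\kappa^7.$$
So H3.1–H3.3 hold with $\kappa^7$ in place of $\kappa$. Theorem 3.1 with Rule E gives Corollary 4.1. ∎

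### B.2 Example 2

The mean of $\log|\sin u|$ over a period is $-\log2$. If $|\theta_1|<2$, the continuous function $\log(|\theta_1\sin u|+\eta)$ thus has a negative mean for small $\eta>0$. By Weyl's theorem, its averages along an irrational rotation converge to that mean uniformly in the starting point. Hence a product of $k$ consecutive values of $\theta_1\sin at$ is $O(\rho^k)$ for some $\rho<1$, uniformly in the first date. The same holds for the other three diagonal sequences.

By triangularity, a product of $k$ consecutive matrices $A_{t1}$, or $B_{t1}$, is $O(k\rho^k)$. Up to sign, these products are the blocks of $\mathcal A^{-1}$ and $\mathcal B^{-1}$. So H3.1 and H3.2 hold with $\kappa$ independent of $n$.

The block $(t,t-1)$ of $R[h]$ is $-A_{t1}(h)-B_{t1}(h)$. By (A.5),
$$|h|_V^2\ge C^{-1}\sum_{t=2}^n\big\{(h_1\sin at+h_3\sin a't)^2+(h_2\sin bt+h_4\sin b't)^2+h_5^2\big\}.$$
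Sines with distinct frequencies in $(0,\pi)$ are asymptotically orthogonal, so $\liminf\lambda_n/n>0$. Also $\lambda_n\le Cn$ by (A.5). Thus (3.6) holds for each fixed $\delta$ and all large $n$. ∎
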